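\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,mathtools}
\usepackage[all]{xy}
\usepackage{hyperref}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\Gm}{\mathbb{G}_{\mathrm m}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\rA}{\mathrm{A}}
\newcommand{\rB}{\mathrm{B}}
\newcommand{\rC}{\mathrm{C}}
\newcommand{\rG}{\mathrm{G}}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\hX}{\widehat{X}}
\newcommand{\pair}[2]{\langle #1,#2^\vee\rangle}

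\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\OGr}{OGr}
\DeclareMathOperator{\Fl}{Fl}
\DeclareMathOperator{\OFl}{OFl}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\title{Explicit deformations of all Fano horospherical varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compute the higher cohomology of the tangent bundle of every smooth projective horospherical variety.
In the Fano case we show that all deformations come from three kinds of marked Dynkin subdiagrams,
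of types~$\rB$, $\rC$ and~$\rG_2$, and we construct the versal family explicitly.
As an application we list all smooth Fano horospherical degenerations of flag varieties.
\end{abstract}

\maketitle

\section{Introduction}

We work over~$\CC$.
Let~$\bG$ be the product of a torus and a simply connected semisimple group, and let~$\Pi$ be its set of simple roots.
For~$J \subset \Pi$ let~$\bP_J$ be the parabolic subgroup whose Levi factor has simple roots~$J$.
If a weight~$\lambda$ is dominant for~$J$, we write~$\cE_J(\lambda)$ for the corresponding irreducible bundle on~$\bG/\bP_J$,
and~$\cL(\lambda)$ when it has rank one.
For dominant~$\lambda$ its space of sections is the irreducible representation~$V(\lambda)$.

A {\sf horospherical variety} is a normal $\bG$-variety with an open orbit of the form
\begin{equation*}
\Omega = \Spec_{\bG/\bP_I} \Big( \bigoplus_{m \in M} \cL(m) \Big),
\end{equation*}
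where~$I \subset \Pi$ and~$M$ is a lattice of characters of~$\bP_I$. Its {\sf rank} is the rank of~$M$.
Toric varieties and flag varieties are the two extreme cases.
The elements of~$D \coloneqq \Pi \setminus I$ are called {\sf colors},
and a color~$\delta$ defines a vector~$\rho_\delta \coloneqq \delta^\vee\vert_M$ in the dual lattice~$N$.

By the Luna--Vust theory~\cite{Kn} and the smoothness criterion (see~\cite{Pas} and~\cite[\S28]{Tim}),
a smooth projective horospherical variety~$X$ is determined by~$I$, $M$, a smooth complete fan~$\Sigma$ in~$N_\RR$,
and a set~$F \subset D$ of {\sf active} colors.
We denote by~$E \subset N$ the set of primitive generators of the rays of~$\Sigma$ and call them simply rays.
These data satisfy the following conditions (Dynkin diagrams are numbered as in Bourbaki).
\begin{itemize}
\item[(S1)] The map~$\alpha \mapsto \rho_\alpha$ embeds~$F$ into~$E$.
\item[(S2)] For~$\alpha \in F$ the connected component~$\Delta_\alpha$ of~$I \cup \{\alpha\}$ containing~$\alpha$
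has type~$\rA$ or~$\rC$, and~$\alpha$ is its first vertex.
\item[(S3)] If~$\alpha \ne \alpha'$ are active and~$\rho_\alpha$, $\rho_{\alpha'}$ lie in a cone of~$\Sigma$,
then~$\alpha$ and~$\alpha'$ belong to different components of~$I \cup \{\alpha,\alpha'\}$.
\end{itemize}

Bien and Brion~\cite{BB} proved that~$X$ is locally rigid if it is Fano and has no active colors.
Pasquier and Perrin~\cite{PP} settled the case of Picard number one.
They found a single variety that is not locally rigid, the horospherical variety~$X_{\rG_2}$ of type~$\rG_2$.
It deforms to~$\OGr(2,7)$, which is the only exception in the rigidity theorem of Hwang and Mok~\cite{HM} (see also~\cite{HL}),
and Kuznetsov~\cite{Ku} described this deformation by explicit blowups.
Recently Pasquier and Villeneuve~\cite{PV} decided which varieties of rank one and Picard number two are locally rigid;
they left the explicit description of the deformations open.

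In this paper we determine the deformations of Fano horospherical varieties of any rank and any Picard number.
We call~$(\alpha,\beta) \in F \times D$ a {\sf special pair} if~$\alpha$ and~$\beta$ lie in the same
connected component~$\Gamma$ of~$I \cup \{\alpha,\beta\}$ and~$(\Gamma,\alpha,\beta)$ is in the following table.
The last column defines a root~$\tau$ of~$\Gamma$.
\begin{equation}
\label{eq:table}
\begin{array}{l|c|c|l}
\Gamma & \alpha & \beta & \tau \\
\hline
\rB_r,\ r \ge 2 & \alpha_1 & \alpha_r & \alpha_1 + \dots + \alpha_r \\
\rC_r,\ r \ge 3 & \alpha_2 & \alpha_1 & \alpha_1 + 2\alpha_2 + \dots + 2\alpha_{r-1} + \alpha_r \\
\rG_2 & \alpha_2 & \alpha_1 & \alpha_1 + \alpha_2
\end{array}
\end{equation}
To a special pair we attach the finite set
\begin{equation*}
R(\alpha,\beta) \coloneqq \left\{ m \in M \ \middle|\
\begin{array}{l}
m(e) \ge 0 \text{ for all rays } e \ne \rho_\alpha,\\
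m + \tau \text{ is dominant and orthogonal to } \alpha^\vee \text{ and } \beta^\vee
\end{array}
\right\},
\end{equation*}
and we say that the pair {\sf contributes} if this set is nonempty.

\begin{theorem}
\label{thm:h1}
For any smooth Fano horospherical variety~$X$ there is an isomorphism of $\bG$-modules
\begin{equation}
\label{eq:h1}
\rH^1(X,\cT_X) \cong H \coloneqq \bigoplus_{(\alpha,\beta)}\ \bigoplus_{m \in R(\alpha,\beta)} V(m + \tau),
\end{equation}
where the first sum is over the special pairs.
Each simple factor of~$\bG$ has at most one contributing pair.
In particular, if~$\bG$ is simply laced then~$X$ is locally rigid.
\end{theorem}

\begin{theorem}
\label{thm:versal}
For any smooth Fano horospherical variety~$X$ there are a Zariski neighborhood~$U \subset H$ of the origin and a commutative diagram
\begin{equation*}
\xymatrix{
\hX \times U \ar[dr] & \cX' \ar@{_{(}->}[l] \ar[r]^-{\varpi} \ar[d] & \cX \ar[dl] \\
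& U
}
\end{equation*}
in which
\begin{itemize}
\item $\hX$ is the bundle of toric varieties over a flag variety of~$\bG$ obtained from the extensions~\eqref{eq:w},
one for each contributing pair;
\item $\cX'$ is the complete intersection~\eqref{eq:equations}; it is smooth over~$U$,
and its central fiber is the blowup of~$X$ along smooth transverse $\bG$-stable subvarieties;
\item $\varpi$ is a birational contraction, and~$\cX \to U$ is a smooth family of Fano varieties
with central fiber~$X$ and bijective Kodaira--Spencer map.
\end{itemize}
Thus every small deformation of~$X$ is a fiber of~$\cX$.
If only one pair contributes, for instance if at most one simple factor of~$\bG$ is not simply laced and~$H \ne 0$,
one can take~$U = H$.
\end{theorem}

For~$X = X_{\rG_2}$ this gives back the second construction of~\cite{Ku}.
In general the deformations have moduli, and they need not be quasi-homogeneous (Example~\ref{ex:moduli}).

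Which flag varieties have nontrivial smooth Fano degenerations is an open problem, see~\cite{WW,Li2,FL}.
We solve it for horospherical central fibers; we do not treat arbitrary central fibers.
Below~$\cU$ denotes the tautological subbundle.

\begin{theorem}
\label{thm:flags}
A smooth Fano horospherical variety is a smooth degeneration of a flag variety if and only if
it is a product whose factors are flag varieties or varieties from the following list:
\begin{itemize}
\item $X_{\rG_2}$, a degeneration of~$\OGr(2,7)$;
\item $\PP_{\PP^{2n-1}}(\cU^\perp/\cU \oplus \cU^\vee)$ for~$n \ge 3$, a degeneration of~$\Fl(1,2;2n)$,
where~$\cU^\perp$ is the orthogonal with respect to a symplectic form;
\item $\Gr_{\OGr(n,2n+1)}(k,\cU \oplus \cO)$ for~$1 \le k < n$, a degeneration of~$\OFl_+(k,n+1;2n+2)$.
\end{itemize}
\end{theorem}

The first member of the last series is the degeneration of~$\Fl(1,2;4)$ found by Weber and Wi\'sniewski~\cite{WW},
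and the second series is its direct generalization; see also~\cite{Li2}.

All three theorems rest on Proposition~\ref{prop:cohomology},
which computes~$\rH^i(X,\cT_X)$ for all~$i \ge 1$ and all smooth projective horospherical varieties, Fano or not.
The reduction to normal bundles of boundary components is due to Pasquier and Perrin~\cite{PP},
and for toric varieties and~$i = 1$ the answer is a form of Ilten's formula~\cite{Il}.
Our proof of Theorem~\ref{thm:versal} develops Kuznetsov's idea of varying an extension of vector bundles on a blowup
and then contracting; deformations of toric varieties were realized as complete intersections by Mavlyutov~\cite{Ma}.

\section{The key computation}

In this section~$X$ is any smooth projective horospherical variety.
We first describe its blowups as bundles of toric varieties.

The map~$M \to \ZZ^E$, $m \mapsto (m(e))_{e \in E}$, is a split embedding because~$\Sigma$ is smooth and complete.
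Hence there are characters~$\chi_e$ of~$\bP_I$ such that
\begin{equation}
\label{eq:chi}
m = \sum_{e \in E} m(e)\chi_e \quad\text{for } m \in M,
\qquad\qquad
\pair{\chi_e}{\alpha} =
\begin{cases} 1, & e = \rho_\alpha, \\ 0, & e \ne \rho_\alpha, \end{cases}
\quad\text{for } \alpha \in F.
\end{equation}
Indeed, choose the~$\chi_e$ with the first property.
The difference~$d_e$ of the two sides of the second equality satisfies~$\sum m(e)d_e = 0$ for all~$m \in M$,
so we may replace~$\chi_e$ by~$\chi_e - d_e\omega_\alpha$, where~$\omega_\alpha$ is the fundamental weight.

Call a subset~$A \subset F$ {\sf admissible} if every component of~$J \coloneqq I \cup A$ contains at most one element of~$A$.
For such a subset consider the bundles
\begin{equation*}
\cV_e \coloneqq \cE_J(\chi_e)^\vee, \qquad e \in E,
\end{equation*}
on~$\bG/\bP_J$.
If~$e = \rho_\alpha$ with~$\alpha \in A$, then~$\cV_e$ is associated with the standard representation
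of the group of type~$\Delta_\alpha$; the other~$\cV_e$ are line bundles.
By~(S2) the variety~$\bG/\bP_I$ is the fiber product of the~$\PP(\cV_e)$ over~$\bG/\bP_J$,
and the tautological subbundle of~$\cV_e$ is~$\cL(-\chi_e)$.
Set
\begin{equation}
\label{eq:xa}
X_A \coloneqq \Big\{ (v_e) \in \bigoplus_{e \in E} \cV_e \ \Big|\ \text{the rays~$e$ with~$v_e = 0$ span a cone of~$\Sigma$} \Big\} \Big/ \TT,
\end{equation}
where the torus~$\TT \coloneqq \Hom(\ZZ^E/M,\Gm) \subset \Gm^E$ scales the summands.
This is a bundle of smooth projective toric varieties over~$\bG/\bP_J$.
We write~$\cO(e)$ for the line bundle on~$X_A$ given by the $e$-th character of~$\TT$,
so that~$v_e$ is a section of~$\cV_e(e)$.
Finally, let~$Z_e \subset X$ be the orbit closure corresponding to the ray~$e$.

\begin{lemma}
\label{lem:models}
The subvarieties~$Z_e$ are smooth and intersect transversally.
For admissible~$A$ the variety~$X_A$ is the blowup of~$X$ along the~$Z_{\rho_\delta}$ with~$\delta \in F \setminus A$,
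and the preimage of~$Z_e$ is~$\{v_e = 0\}$.
\end{lemma}

\begin{proof}
By~\eqref{eq:chi} the locus in~$X_A$ where no~$v_e$ vanishes is~$\Omega$,
and~$X_\varnothing$ is the embedding of~$\Omega$ with fan~$\Sigma$ and no active colors.
The loci~$\{v_e = 0\}$ are smooth and transverse, and blowing up~$\{v_{\rho_\alpha} = 0\}$ for~$\alpha \in A$
turns~$X_A$ into~$X_{A \setminus \{\alpha\}}$.
This is a bijection on orbits, so the fan of~$X_A$ is~$\Sigma$.
The divisor of a color~$\delta \notin A$ is pulled back from~$\bG/\bP_J$, so it contains no orbit.
The divisor of~$\alpha \in A$ is given in a general fiber by a linear form in~$v_{\rho_\alpha}$,
so it contains~$\{v_{\rho_\alpha} = 0\}$.
Thus~$X_A$ is the embedding with data~$(\Sigma,A)$.

For a cone~$\sigma$ the set~$F_\sigma \coloneqq \{\alpha \in F \mid \rho_\alpha \in \sigma\}$ is admissible by~(S3).
The open subsets of~$X$ and~$X_A$ corresponding to~$\sigma$
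coincide with those of~$X_{F_\sigma}$ and~$X_{A \cap F_\sigma}$, respectively, and the lemma follows.
\end{proof}

Let~$\cN_e$ be the normal bundle of~$Z_e \subset X$.
The next lemma is a special case of the main theorem of~\cite{PP}; we include its short proof.

\begin{lemma}
\label{lem:normal}
The natural map~$\rH^i(X,\cT_X) \to \bigoplus_{e \in E} \rH^i(Z_e,\cN_e)$ is an isomorphism for~$i \ge 1$.
\end{lemma}

\begin{proof}
By transversality the map~$\cT_X \to \bigoplus \cN_e$ is surjective.
Its kernel is the derived pushforward of the logarithmic tangent bundle~$\cT^{\log}$ of~$X_\varnothing$
with respect to the complement of~$\Omega$.
Indeed, the claim is local and compatible with products, so it is enough to consider the blowup of the origin in an affine space.
There~$\cT^{\log}$ is the pullback of the tangent bundle multiplied by the ideal of the exceptional divisor, and the claim is clear.
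Now~$\cT^{\log}$ is an extension of the pullback of~$\cT_{\bG/\bP_I}$ by a trivial bundle,
and neither has higher cohomology~\cite{Bott}.
\end{proof}

For~$e = \rho_\alpha$ with~$\alpha \in F$ set~$I_e \coloneqq I \cup \{\alpha\}$ and let~$\gamma_e$ be the highest root of~$\Delta_\alpha$.
For the other rays set~$I_e \coloneqq I$ and~$\gamma_e \coloneqq 0$.
For~$m \in M$ let~$K_{e,m}$ be the simplicial complex whose faces are the sets of rays~$f \ne e$ with~$m(f) < 0$
which together with~$e$ span a cone of~$\Sigma$.
We use the convention~$\widetilde{\rH}^{-1}(\varnothing) = \CC$.

\begin{proposition}
\label{prop:cohomology}
For~$i \ge 1$ we have~$\rH^i(X,\cT_X) \cong \bigoplus_{e \in E} \rH^i(Z_e,\cN_e)$, where
\begin{equation}
\label{eq:cohomology}
\rH^i(Z_e,\cN_e) \cong
\bigoplus_{\substack{m \in M \\ m(e) = -1}}\ \bigoplus_{p + q = i}
\rH^p\big(\bG/\bP_{I_e}, \cE_{I_e}(m + \gamma_e)\big) \otimes \widetilde{\rH}^{q-1}(K_{e,m},\CC).
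\end{equation}
\end{proposition}

\begin{proof}
The first assertion is Lemma~\ref{lem:normal}.
Take~$A = I_e \setminus I$, so that~$J = I_e$, and let~$Z' \subset X_A$ be the zero locus of~$v_e$.
By Lemma~\ref{lem:models} the map~$Z' \to Z_e$ is a composition of smooth blowups and~$\cN_e$ pulls back to~$\cV_e(e)$.
So we need the cohomology of~$\cV_e(e)$ on~$Z'$.

The fibers of~$Z' \to \bG/\bP_J$ are the toric varieties given by the star of~$e$.
Consider the relative \v{C}ech complex of~$\cO(e)$ for their standard affine cover.
It is spanned by the Laurent monomials in the~$v_f$, $f \ne e$, that have the same $\TT$-weight as~$v_e$.
These are the monomials~$\prod_{f \ne e} v_f^{m(f)}$ with~$m \in M$ and~$m(e) = -1$,
and by~\eqref{eq:chi} such a monomial spans the line bundle~$\cL(m + \chi_e)$.
Thus the complex is the direct sum over~$m$ of the products of~$\cL(m + \chi_e)$ with complexes of vector spaces.
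By the formula for the cohomology of toric line bundles~\cite[Theorem~9.1.3]{CLS},
the $m$-th of these has cohomology~$\widetilde{\rH}^{q-1}(K_{e,m},\CC)$ in degree~$q$.

It remains to tensor with~$\cV_e$. If~$w_J$ is the longest element of the Weyl group of~$J$, then
\begin{equation}
\label{eq:twist}
\cV_e \otimes \cL(m + \chi_e) \cong \cE_J(-m)^\vee \cong \cE_J(w_Jm) = \cE_J(m + \gamma_e).
\end{equation}
The last equality is trivial for~$A = \varnothing$.
For~$A = \{\alpha\}$ it holds because~$m + \omega_\alpha$ is orthogonal to~$J$,
and in types~$\rA$ and~$\rC$ the difference~$\omega_\alpha - w_J\omega_\alpha$ is the highest root.
\end{proof}

The weights with~$K_{e,m} = \varnothing$ are the roots of the fan in the sense of Demazure~\cite{D70}.
We recall two of their properties.

\begin{lemma}
\label{lem:roots}
Assume~$m(e) = -1$ and~$K_{e,m} = \varnothing$. Then~$m(f) \ge 0$ for all rays~$f \ne e$.
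If~$m$ vanishes on a cone~$\sigma \in \Sigma$, then~$\sigma$ and~$e$ span a cone of~$\Sigma$.
\end{lemma}

\begin{proof}
View~$\Sigma$ as a triangulation of a sphere.
The full subcomplex on the rays where~$m < 0$ is a deformation retract of the hemisphere~$\{m < 0\}$, so it is connected.
As~$e$ is an isolated vertex of it, there are no other vertices.
Next, let~$u$ be in the relative interior of~$\sigma$.
For small~$\varepsilon > 0$ the vector~$u + \varepsilon e$ lies in a cone containing~$\sigma$.
Since~$m$ is negative on this vector, that cone contains~$e$.
\end{proof}

\section{Proof of Theorem~\ref{thm:h1}}

For a color~$\delta$ set~$a_\delta \coloneqq 2 - \sum \pair{\eta}{\delta}$, where~$\eta$ runs over the positive roots generated by~$I$.
Note that~$a_\delta \ge 2$, with equality if~$\delta$ has no neighbors in~$I$.
For a ray~$e$ set~$a_e \coloneqq a_\alpha$ if~$e = \rho_\alpha$ with~$\alpha \in F$, and~$a_e \coloneqq 1$ otherwise.
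By~\cite{Br,Pas} the variety~$X$ is Fano if and only if
\begin{itemize}
\item the points~$e/a_e$, $e \in E$, are the vertices of a convex polytope~$Q \subset N_\RR$ whose face fan is~$\Sigma$, and
\item the points~$\rho_\delta/a_\delta$, $\delta \in D \setminus F$, lie in the interior of~$Q$.
\end{itemize}
Assume this holds.
If~$Z_e$ is a divisor, then~$\cN_e \cong \omega_{Z_e} \otimes \omega_X^{-1}$ has no higher cohomology by Kodaira vanishing.
So we fix~$\alpha \in F$ and~$m \in M$ with~$m(\rho_\alpha) = -1$, and write
\begin{equation*}
e = \rho_\alpha, \qquad J = I \cup \{\alpha\}, \qquad \gamma = \gamma_e, \qquad \lambda = m + \gamma, \qquad u = e/a_\alpha \in Q.
\end{equation*}
For~$i = 1$ formula~\eqref{eq:cohomology} has two terms for each~$m$. The first lemma shows that the term with~$p = 0$ vanishes.

\begin{lemma}
\label{lem:connected}
If~$\lambda$ is dominant then~$K_{e,m}$ is empty or connected.
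\end{lemma}

\begin{proof}
Let~$f \ne e$ be a ray which spans a cone with~$e$; equivalently, $f/a_f$ is a neighbor of the vertex~$u$.
If~$f = \rho_\delta$ with~$\delta \in F$, then~$\pair{\gamma}{\delta} = 0$ by~(S3), so~$m(f) = \pair{\lambda}{\delta} \ge 0$.
Therefore~$m(f) < 0$ implies~$a_f = 1$ and~$m(f/a_f) \le -1 < m(u)$.
As~$m(u) < 0$, we conclude that the vertices of~$K_{e,m}$ are exactly the neighbors of~$u$ at which~$m < m(u)$.

In other words, they are the vertices of the vertex figure of~$Q$ at~$u$ that lie in an open half-space.
The vertices of a polytope lying in an open half-space span a connected subgraph of its edge graph,
because each of them is joined to the lowest face by a descending path.
If~$\dim Q \ge 3$, the edges of this subgraph are edges of~$K_{e,m}$, and we are done.
If~$\dim Q = 2$ and~$K_{e,m}$ is disconnected, then~$m$ attains its maximum on~$Q$ at~$u$,
which is impossible since~$0 \in Q$.
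If~$\dim Q = 1$, then~$K_{e,m}$ is empty.
\end{proof}

The second lemma describes the term with~$p = 1$.

\begin{lemma}
\label{lem:bott}
The conditions~$K_{e,m} = \varnothing$ and~$\rH^1(\bG/\bP_J,\cE_J(\lambda)) \ne 0$ hold together
if and only if~$m \in R(\alpha,\beta)$ for a special pair~$(\alpha,\beta)$.
In this case~$\beta$ is unique and the cohomology group is~$V(m + \tau)$.
\end{lemma}

\begin{proof}
By Bott's theorem~\cite{Bott} the group is nonzero exactly when there is a simple root~$\beta$ such that the weight
\begin{equation*}
\mu \coloneqq \lambda + k\beta, \qquad k \coloneqq -1 - \pair{\lambda}{\beta},
\end{equation*}
is dominant. Then~$\beta$ is unique and the group is~$V(\mu)$.
Assume this is so and~$K_{e,m} = \varnothing$.
Since~$\pair{\mu}{\beta} = k - 1$, we have~$k \ge 1$ and~$\pair{\lambda}{\beta} \le -2$; in particular~$\beta \notin J$.
By Lemma~\ref{lem:roots} the minimum of~$m$ on~$Q$ is attained only at~$u$.
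The point~$\rho_\beta/a_\beta$ is another vertex of~$Q$ or an interior point, hence
\begin{equation}
\label{eq:fano}
\pair{m}{\beta} > -a_\beta/a_\alpha.
\end{equation}

If~$\beta$ has no neighbors in~$J$, then~$a_\beta = 2 \le a_\alpha$ and~$\pair{m}{\beta} = \pair{\lambda}{\beta} \le -2$,
which contradicts~\eqref{eq:fano}.
So~$\beta$ has a neighbor in~$J$.
Let~$\alpha^*$ be the last vertex of~$\Delta_\alpha$ in type~$\rA$, and let~$\alpha^* = \alpha$ in type~$\rC$.
The weight~$\lambda = w_Jm$ takes the value~$1$ on the coroot of~$\alpha^*$ and vanishes on the other coroots of~$J$.
As~$\mu$ is dominant, it follows that~$\alpha^*$ is the only neighbor of~$\beta$ in~$J$, that~$k = 1$,
and that~$\pair{\beta}{(\alpha^*)} = -1$.
Thus~$\Gamma \coloneqq \Delta_\alpha \cup \{\beta\}$ is a component of~$I \cup \{\alpha,\beta\}$ and~$\pair{\mu}{\beta} = 0$.
Let~$j \coloneqq -\pair{\alpha^*}{\beta} \in \{1,2,3\}$.

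Suppose~$\Delta_\alpha$ has type~$\rA$. Then~$\pair{m}{\beta} = -2 - \pair{\gamma}{\beta} = j - 2$.
If~$j = 1$, the diagram~$\Gamma$ has type~$\rA$ and~$\alpha$, $\beta$ are its ends.
Then~$a_\beta = a_\alpha$ by symmetry, and~\eqref{eq:fano} fails.
The values~$j = 2$ and~$j = 3$ give the first and the third rows of~\eqref{eq:table}.
If~$\Delta_\alpha$ has type~$\rC_r$ with~$r \ge 2$, then~$j = 1$, because a connected Dynkin diagram has at most one multiple edge.
This gives the second row.
In all three rows~$\tau = \gamma + \beta$, so~$\mu = m + \tau$.
Moreover, direct inspection gives
\begin{equation}
\label{eq:tau}
\pair{\tau}{\alpha} = 1, \qquad
\pair{\tau}{\beta} =
\begin{cases} 0 & \text{in types } \rB, \rC, \\ -1 & \text{in type } \rG_2, \end{cases}
\qquad
\pair{\tau}{\delta}
\begin{cases} = 0, & \delta \in I, \\ \le 0, & \delta \notin \Gamma. \end{cases}
\end{equation}
Hence~$\pair{\mu}{\alpha} = 0$, and together with Lemma~\ref{lem:roots} this shows that~$m \in R(\alpha,\beta)$.

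Conversely, any~$m \in R(\alpha,\beta)$ satisfies~$m(e) = -1$ by~\eqref{eq:tau}, and~$K_{e,m} = \varnothing$.
Also~$\lambda = m + \tau - \beta$ has~$\pair{\lambda}{\beta} = -2$, so Bott's theorem gives~$V(m + \tau)$.
\end{proof}

Proposition~\ref{prop:cohomology} and the two lemmas prove~\eqref{eq:h1}. The next statement completes the proof of the theorem.

\begin{corollary}
\label{cor:unique}
If a pair~$(\alpha,\beta)$ of type~$\rB$ or~$\rC$ contributes, then~$\beta \notin F$.
Each simple factor of~$\bG$ has at most one contributing pair.
\end{corollary}

\begin{proof}
For~$m \in R(\alpha,\beta)$ we have~$m(\rho_\beta) = 0$ by~\eqref{eq:tau}.
If~$\beta$ were active, then~$\rho_\alpha$ and~$\rho_\beta$ would span a cone by Lemma~\ref{lem:roots}, contrary to~(S3).

A factor of type~$\rG_2$ has at most one special pair.
Otherwise~$\Gamma$ contains the double edge of the factor, and~$\alpha$, $\beta$ are the only colors in~$\Gamma$.
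If both ends of this edge are colors, then~$\Gamma = \rB_2$; if neither is, then~$\Gamma = \rC_r$ with~$r \ge 4$.
In the remaining case only the short end is a color, and~$\Gamma$ is~$\rC_3$ or~$\rB_r$ with~$r \ge 3$.
In each of these four situations the pair is determined by~$I$.
So two pairs can coexist only in the last case, and then the root~$\beta$ of the pair of type~$\rB$
is the root~$\alpha$ of the pair of type~$\rC_3$.
This root is active, so the pair of type~$\rB$ does not contribute.
\end{proof}

\section{Proof of Theorem~\ref{thm:versal}}

We will deform a blowup of~$X$, and then apply the following standard lemma (cf.~\cite{Wa}).

\begin{lemma}
\label{lem:contract}
Let~$\pi \colon X' \to X$ be a birational morphism of smooth projective varieties.
Let~$f \colon \cX' \to U$ be a smooth projective family over a smooth pointed variety~$(U,0)$ with central fiber~$X'$,
such that all line bundles on~$X'$ extend to~$\cX'$.
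After shrinking~$U$, the morphism~$\pi$ extends to a contraction~$\varpi \colon \cX' \to \cX$ onto a smooth projective family,
and~$\varpi$ is an isomorphism near each point of~$X'$ at which~$\pi$ is.
The Kodaira--Spencer map of~$\cX$ is the composition of that of~$\cX'$ with
\begin{equation*}
\rH^1(X',\cT_{X'}) \to \rH^1(X',\pi^*\cT_X) = \rH^1(X,\cT_X).
\end{equation*}
If~$U$ is a vector space whose dilations lift to automorphisms of~$\cX'$ preserving the extended line bundles, no shrinking is needed.
\end{lemma}

\begin{proof}
Choose a very ample line bundle~$L$ on~$X$ whose positive powers have no higher cohomology, and let~$\cL$ extend~$\pi^*L$.
Then~$\rH^i(X',\pi^*L^k) = 0$ for~$i,k > 0$, so the stalks of the sheaves~$f_*\cL^k$ at~$0$ are free with fibers~$\rH^0(X,L^k)$.
Hence~$\cL$ is relatively globally generated near~$X'$ and defines a contraction onto~$\cX \coloneqq \Proj \bigoplus_k f_*\cL^k$.
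This scheme is flat along its central fiber, which is~$X$, so it is smooth over a neighborhood of~$0$.
The claim about isomorphisms follows from Zariski's main theorem,
and the claim about Kodaira--Spencer maps follows by comparing the normal sequences of the two central fibers.
The last claim holds because the dilations of a neighborhood of~$0$ cover~$U$.
\end{proof}

Let~$X$ be Fano and let~$A \subset F$ be the set of the first members of the contributing pairs.
By Corollary~\ref{cor:unique} its elements lie in different simple factors, so~$A$ is admissible; set~$J = I \cup A$.
For~$\alpha \in A$ we write~$\beta_\alpha$, $\tau_\alpha$ and~$R_\alpha$ for the data of its pair,
and we abbreviate the index~$\rho_\alpha$ to~$\alpha$.

\subsection*{The extensions}
Fix~$\alpha \in A$ and write~$\beta = \beta_\alpha$.
By~\eqref{eq:chi} and~\eqref{eq:tau} the weight~$\tau_\alpha - \chi_\alpha$ is a character of~$\bP_J$.
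Let~$\cK_\alpha \coloneqq \cL(\tau_\alpha - \chi_\alpha)$.
As in~\eqref{eq:twist} we have~$\cV_\alpha \cong \cE_J(\gamma_\alpha - \chi_\alpha)$, so
\begin{equation*}
\cV_\alpha \otimes \cK_\alpha^{-1} \cong \cE_J(\gamma_\alpha - \tau_\alpha) = \cE_J(-\beta).
\end{equation*}
By Bott's theorem the derived pushforward of this bundle to~$\bG/\bP_{J \cup \{\beta\}}$ is~$\cO[-1]$.
Therefore~$\Ext^1(\cK_\alpha,\cV_\alpha) = \CC$, and we get a $\bG$-equivariant extension
\begin{equation}
\label{eq:w}
0 \longrightarrow \cV_\alpha \longrightarrow \cW_\alpha \xrightarrow{\ c_\alpha\ } \cK_\alpha \longrightarrow 0
\end{equation}
which is nonsplit on every fiber~$\Phi$ of~$\bG/\bP_J \to \bG/\bP_{J \cup \{\beta\}}$. Consequently,
\begin{equation}
\label{eq:no-sections}
\rH^0(\Phi, \cW_\alpha \otimes \cK_\alpha^{-1}) = 0.
\end{equation}

For the rays~$e$ that do not come from~$A$ set~$\cW_e \coloneqq \cV_e$.
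We define~$\hX$ by formula~\eqref{eq:xa} with the~$\cV_e$ replaced by the~$\cW_e$, and denote its coordinates by~$w_e$.
Then~$X_A \subset \hX$ is the transverse zero locus of the sections~$c_\alpha(w_\alpha)$ of the line bundles~$\cK_\alpha(\rho_\alpha)$.
Both Picard groups are generated by~$\Pic(\bG/\bP_J)$ and the characters of~$\TT$, so all line bundles on~$X_A$ extend to~$\hX$.

\subsection*{The equations}
For~$m \in R_\alpha$ consider the bundles
\begin{equation*}
\cM_m \coloneqq \bigotimes_{e \ne \rho_\alpha} \Sym^{m(e)}\cV_e^\vee
\qquad\text{and}\qquad
\widehat{\cM}_m \coloneqq \bigotimes_{e \ne \rho_\alpha} \Sym^{m(e)}\cW_e^\vee.
\end{equation*}
Their local sections are polynomials that have the $\TT$-weight of~$w_\alpha$ and do not involve~$w_\alpha$.
In types~$\rA$ and~$\rC$ the symmetric powers of the standard representation are irreducible, so~\eqref{eq:chi} gives
\begin{equation}
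\label{eq:km}
\cK_\alpha \otimes \cM_m \cong \cE_J(m + \tau_\alpha).
\end{equation}
By~\eqref{eq:w} the kernel of the surjection~$\cK_\alpha \otimes \widehat{\cM}_m \to \cK_\alpha \otimes \cM_m$
has a filtration with factors of the form
\begin{equation*}
\cE_J\Big(m + \tau_\alpha - \sum_{\alpha' \in A \setminus \{\alpha\}} k_{\alpha'}\tau_{\alpha'}\Big),
\qquad 0 \le k_{\alpha'} \le m(\rho_{\alpha'}).
\end{equation*}
These weights are dominant by~\eqref{eq:tau}, so the kernel has no first cohomology.
Thus we can choose a linear lift of~$V(m + \tau_\alpha)$ to the space of sections of~$\cK_\alpha \otimes \widehat{\cM}_m$.
Summing over~$m \in R_\alpha$, we associate with each~$s \in H$ and~$\alpha \in A$
a section~$\hat{s}_\alpha$ of~$\cK_\alpha(\rho_\alpha)$ on~$\hX$, linear in~$s$. Set
\begin{equation}
\label{eq:equations}
\cX' \coloneqq \big\{ (w,s) \in \hX \times H \ \big|\ c_\alpha(w_\alpha) = \hat{s}_\alpha(w) \text{ for all } \alpha \in A \big\}.
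\end{equation}
The central fiber is~$X_A$, so~$\cX'$ is smooth over a neighborhood~$U$ of the origin.
Lemmas~\ref{lem:models} and~\ref{lem:contract} provide the contraction~$\varpi \colon \cX' \to \cX$ onto a smooth family with central fiber~$X$.
After shrinking~$U$ all its fibers are Fano.

Suppose~$A = \{\alpha\}$. Then there is one equation, it is linear in~$w_\alpha$, and~$c_\alpha$ is surjective, so~$\cX'$ is smooth over~$H$.
Scaling~$w_\alpha$ and~$s$ simultaneously preserves the equation, so we can take~$U = H$.
No lifts have to be chosen in this case, and the construction is $\bG$-equivariant.

\subsection*{The Kodaira--Spencer map}
Up to sign, the Kodaira--Spencer class of~$\cX'$ in the direction~$s$
is the image of~$(\hat{s}_\alpha\vert_{X_A})_{\alpha \in A}$ under the connecting map of the normal sequence
\begin{equation*}
0 \to \cT_{X_A} \to \cT_{\hX}\vert_{X_A} \to \bigoplus_{\alpha \in A} \cK_\alpha(\rho_\alpha) \to 0.
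\end{equation*}
Restrict this sequence to~$Z'_\alpha \coloneqq \{v_\alpha = 0\} \subset X_A$.
The differential of~$w_\alpha$ maps it onto the sequence
\begin{equation*}
0 \to \cV_\alpha(\rho_\alpha) \to \cW_\alpha(\rho_\alpha) \to \cK_\alpha(\rho_\alpha) \to 0,
\end{equation*}
whose first term is the pullback of~$\cN_\alpha$.
By Lemma~\ref{lem:contract}, the component in~$\rH^1(Z_\alpha,\cN_\alpha)$ of the Kodaira--Spencer class of~$\cX$
is therefore the obstruction to lifting~$\hat{s}_\alpha\vert_{Z'_\alpha}$ to a section of~$\cW_\alpha(\rho_\alpha)$.

Assume a lift exists, and decompose it into weight components for the torus~$\Hom(M,\Gm)$ acting along the fibers.
For each~$m \in R_\alpha$ we get a section of~$\cW_\alpha \otimes \cM_m$ on~$\bG/\bP_J$
that lifts the component of~$s$ in~$V(m + \tau_\alpha)$.
But~$m + \tau_\alpha$ is orthogonal to~$\Gamma$, so the bundle~\eqref{eq:km} is trivial on the fibers~$\Phi$,
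and by~\eqref{eq:no-sections} the bundle~$\cW_\alpha \otimes \cM_m$ has no sections.
Hence all these components of~$s$ vanish.

Thus the Kodaira--Spencer map is injective. By Theorem~\ref{thm:h1} it is bijective,
and so the family is complete by~\cite{KS}. This proves Theorem~\ref{thm:versal}.

\begin{example}
\label{ex:moduli}
Let~$\bG = \rG_2 \times \mathrm{SL}_{n+1}$. Take as colors the long and the short simple roots~$\alpha$, $\beta$ of~$\rG_2$
and the first simple root~$\delta$ of~$\mathrm{SL}_{n+1}$.
Let~$F = \{\alpha,\beta\}$ and~$M = \ZZ(d\omega_\delta - \tau)$ with~$d \ge 0$.
Then~$X$ is an $X_{\rG_2}$-bundle over~$\PP^n$.
Since~$a_\alpha = a_\beta = 2$ and~$a_\delta = n + 1$, it is Fano exactly when~$2d \le n$,
and then~$H$ is the space of forms of degree~$d$ on~$\PP^n$.
Up to a twist, \eqref{eq:w} is the extension of a line bundle by the Cayley bundle used in~\cite{Ku}.
So the fibers of~$\cX_s \to \PP^n$ are~$X_{\rG_2}$ over the hypersurface~$\{s = 0\}$ and~$\OGr(2,7)$ over its complement.
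If~$d \ge 3$ and the hypersurface is smooth, the group~$\Aut^0(\cX_s)$ acts trivially on~$\PP^n$, so it has no dense orbit.
\end{example}

Without the Fano assumption one can still integrate, one ray at a time, the terms of~\eqref{eq:cohomology} with~$p = 1$.
In rank one all the complexes~$K_{e,m}$ are empty, so these terms span~$\rH^1(X,\cT_X)$.
This applies in particular to the varieties of~\cite{PV}.

\begin{proposition}
Let~$X$ be a smooth projective horospherical variety and let~$e$ be a ray.
Let~$H_e \subset \rH^1(X,\cT_X)$ be the sum of the terms of~\eqref{eq:cohomology} with~$(p,q) = (1,0)$.
There is a smooth projective family over~$H_e$ with central fiber~$X$ whose Kodaira--Spencer map is the inclusion of~$H_e$.
\end{proposition}

\begin{proof}
Let~$A = I_e \setminus I$ and~$\cH \coloneqq \bigoplus \cE_{I_e}(m + \gamma_e)$,
where the sum is over the finitely many~$m$ with~$m(e) = -1$ and~$K_{e,m} = \varnothing$.
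Then~$H_e = \rH^1(\bG/\bP_{I_e},\cH)$.
By~\eqref{eq:twist} and Lemma~\ref{lem:roots}, a local section~$h$ of~$\cH$ is a $\cV_e$-valued polynomial in the~$v_f$, $f \ne e$,
with the $\TT$-weight of~$v_e$.
By the same lemma~$h(v) = 0$ unless~$e$ and the rays~$f$ with~$v_f = 0$ span a cone.
Hence the vector group~$\cH$ acts on~$X_A$ over~$\bG/\bP_{I_e}$ by~$v_e \mapsto v_e + h(v)$.

Twist~$X_A \times H_e$ by the tautological $\cH$-torsor on~$\bG/\bP_{I_e} \times H_e$.
The result is a smooth projective family. All line bundles extend to it, and the dilations of~$H_e$ lift by scaling~$v_e$.
The vector field of~$h$ is tangent to~$\{v_f = 0\}$ for~$f \ne e$, and its normal component along~$\{v_e = 0\}$ is~$h$.
So Lemmas~\ref{lem:contract} and~\ref{lem:normal} give the required family.
\end{proof}

\section{Degenerations of flag varieties}

In this section we prove Theorem~\ref{thm:flags}.
We begin with the varieties in the list; for~$X_{\rG_2}$ see~\cite{PP,Ku}.
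On~$\PP^{2n-1}$ and on~$\OGr(n,2n+1) = \OGr_+(n+1,2n+2)$ there are exact sequences
\begin{equation*}
0 \to \cU^\perp/\cU \to \cO^{\oplus 2n}/\cU \to \cU^\vee \to 0
\qquad\text{and}\qquad
0 \to \cU \to \cU_{n+1} \to \cO \to 0,
\end{equation*}
where~$\cU_{n+1}$ is the tautological bundle of rank~$n + 1$.
Scaling the extension classes to zero gives the stated degenerations.
The central fibers are horospherical of rank one, with~$M = \ZZ\tau$ and
\begin{equation}
\label{eq:data}
\begin{aligned}
\rC_n &: & (\alpha,\beta) &= (\alpha_2,\alpha_1), & D &= \{\alpha_1,\alpha_2\}, & F &= \{\alpha_2\}, \\
\rB_n &: & (\alpha,\beta) &= (\alpha_k,\alpha_n), & D &= \{\alpha_{k-1},\alpha_k,\alpha_n\}, & F &= \{\alpha_{k-1},\alpha_k\},
\end{aligned}
\end{equation}
where~$\alpha_{k-1}$ is omitted for~$k = 1$.
They are Fano because the only inactive color~$\beta$ has~$\rho_\beta = 0$.

Conversely, let a smooth Fano horospherical variety~$X$ be a smooth degeneration of a flag variety~$Y$.
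We use two facts about smooth families of Fano varieties over a disc.
A decomposition of one fiber into a product extends to the family~\cite{Li1},
and the nef and the pseudoeffective cones of the fibers are constant~\cite{Wi,dFH}.
The factors of~$X$ are horospherical, so by the first fact we may assume that~$\Aut^0(Y)$ is simple and~$X$ is not a product.
We may also assume that some pair contributes, since otherwise~$X$ is locally rigid and~$X \cong Y$.

\subsection*{The fan}
By the second fact every effective divisor on~$X$ is nef.
For a ray~$e$ take the divisor of the color~$\alpha$ if~$e = \rho_\alpha$ with~$\alpha \in F$, and~$Z_e$ otherwise.
Its piecewise linear function~$h_e$ equals~$1$ at~$e$ and~$0$ at the other rays.
By~\cite{Br}, nefness means that~$h_e$ is convex and~$h_e(\rho_\delta) \le 0$ for all~$\delta \in D \setminus F$.
The function~$\sum h_e$ is positive away from the origin, so
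\begin{equation}
\label{eq:inactive}
\rho_\delta = 0 \qquad\text{for all } \delta \in D \setminus F.
\end{equation}
Moreover, all invariant divisors on the toric variety of~$\Sigma$ are globally generated, hence so is its tangent bundle.
Thus~$\Sigma$ is the fan of a product of projective spaces.

Suppose a contributing pair has~$\beta \in F$. By Corollary~\ref{cor:unique} it has type~$\rG_2$.
By~(S3) the rays~$\rho_\alpha$ and~$\rho_\beta$ do not span a cone, so they are the rays of a factor~$\PP^1$.
Thus~$N = \ZZ\rho_\alpha \oplus N'$, where~$N'$ contains all other rays and, by~\eqref{eq:inactive}, the vectors of all other colors.
It follows that~$X_{\rG_2}$ is a factor of~$X$, and so~$X \cong X_{\rG_2}$.

From now on every contributing pair has~$\beta \notin F$. By~\eqref{eq:inactive} and~\eqref{eq:tau} it has type~$\rB$ or~$\rC$.

\subsection*{Only one pair contributes}
Let~$B \coloneqq \bG/\bP_{I \cup F}$.
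By the proof of Lemma~\ref{lem:models} the projection~$\Omega \to B$ extends to a morphism~$X \to B$, which is smooth by equivariance.
Hence the morphism~$\cX' \to \bG/\bP_J \to B$ contracts the fibers of~$\varpi$ over~$X$.
By the rigidity lemma it descends to~$\cX$ near the central fiber, and for small~$s$ we obtain smooth morphisms~$\cX_s \to B$.
Their fibers are connected, as~$B$ is simply connected.

By Theorem~\ref{thm:versal} and the local rigidity of~$Y$, we have~$\cX_s \cong Y$ for general~$s$.
So the simple group~$\Aut^0(Y)$ acts on~$B$ transitively and faithfully, and~$B$ is not a product.
Therefore all inactive colors lie in one simple factor~$\bG_1$ of~$\bG$.
By Corollary~\ref{cor:unique} exactly one pair~$(\alpha,\beta)$ contributes.

\subsection*{The space~$H$ has dimension one}
Let~$O$ be the open $\bG$-orbit in~$Z'_\alpha$.
For~$m \in R_\alpha$ the monomial~$\prod_{e \ne \rho_\alpha} v_e^{m(e)}$ does not vanish on~$O$,
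so it identifies~$\cK_\alpha(\rho_\alpha)\vert_O$ with the pullback of~$\cL(m + \tau)$.
The orbit~$O$ is the torus bundle over~$\bG/\bP_J$ given by the lattice~$\rho_\alpha^\perp \subset M$.
By~\eqref{eq:inactive} this lattice consists of characters of~$\bP_{J \cup \{\beta\}}$.
Hence~$O$ is fibered by copies of~$\Phi$, and~$\cK_\alpha(\rho_\alpha)$ is trivial on each of them.

Suppose~$\dim H \ge 2$. The $\bG$-module~$H$ is multiplicity free, so a general~$s$ is not an eigenvector.
A nowhere vanishing section of an equivariant line bundle on a homogeneous space is an eigenvector,
because the invertible functions on~$\bG$ are multiples of characters.
Thus~$\hat{s}_\alpha$ vanishes at a point of~$O$, and hence on the copy of~$\Phi$ through this point.
So~$\Phi \subset \cX'_{ts}$ for all~$t \in \CC$.
By Lemma~\ref{lem:contract}, for small~$t \ne 0$ the map~$\cX'_{ts} \to \cX_{ts} \cong Y$ is an isomorphism near~$\Phi$.
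The tangent bundle of~$\cX'_{ts}$ is therefore globally generated on~$\Phi$.
But the differential of~$w_\alpha$ is a nonzero map from it to~$\cW_\alpha(\rho_\alpha)\vert_\Phi \cong \cW_\alpha \otimes \cK_\alpha^{-1}\vert_\Phi$,
which contradicts~\eqref{eq:no-sections}.

We conclude that~$R_\alpha$ has a single element~$m$, and that~$m + \tau$ is a character of~$\bG$.

\subsection*{End of the proof}
The equation~\eqref{eq:equations} of~$\cX'_s$ is now preserved by~$\bG_1$ and by the kernel of~$m$ in the torus~$\Hom(M,\Gm)$.
This kernel is connected, and it acts faithfully on~$\cX_s \cong Y$ and trivially on~$B$.
As~$\Aut^0(Y)$ acts faithfully on~$B$, the kernel is trivial and~$M = \ZZ m$.
Characters of~$\bG$ do not affect the underlying variety, so we may assume~$m = -\tau$.

The group~$\bG_1$ is not transitive on~$Y$.
Otherwise the equivariant birational morphism~$\cX'_s \to Y$ would be an isomorphism,
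whereas~$\cX'_s$ contains the invariant divisor~$\{w_e = 0\}$, where~$e = -\rho_\alpha$ is the second ray.
Hence~$\Aut^0(B)$, which contains~$\Aut^0(Y)$, is larger than the image of~$\bG_1$.
By Demazure's theorem~\cite{D77} this happens only when~$B$ is given by a single simple root,
namely~$\alpha_1$ in type~$\rC_n$, $\alpha_n$ in type~$\rB_n$, or~$\alpha_1$ in type~$\rG_2$.
The last case has already been excluded, and we count~$\rC_2$ as~$\rB_2$.

So~$\beta$ is the only inactive color, and~$(\alpha,\beta)$ is as in~\eqref{eq:data}.
Every simple root outside~$\Gamma$ and adjacent to it is a color, so it is active.
Conversely, an active color~$\delta \ne \alpha$ has~$\rho_\delta = -\rho_\alpha$,
so~$\pair{\tau}{\delta} = -1$ and~$\delta$ is adjacent to~$\Gamma$.
Thus~$D$ and~$F$ are also as in~\eqref{eq:data}, and~$X$ is in the list. This proves Theorem~\ref{thm:flags}.

\begin{thebibliography}{CLS11}

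\bibitem[BB96]{BB} F.~Bien and M.~Brion, \emph{Automorphisms and local rigidity of regular varieties},
Compositio Math. \textbf{104} (1996), 1--26.

\bibitem[Bot57]{Bott} R.~Bott, \emph{Homogeneous vector bundles}, Ann. of Math. \textbf{66} (1957), 203--248.

\bibitem[Bri89]{Br} M.~Brion, \emph{Groupe de Picard et nombres caract\'eristiques des vari\'et\'es sph\'eriques},
Duke Math. J. \textbf{58} (1989), 397--424.

\bibitem[CLS11]{CLS} D.~Cox, J.~Little, and H.~Schenck, \emph{Toric varieties}, Graduate Studies in Mathematics 124, AMS, 2011.

\bibitem[Dem70]{D70} M.~Demazure, \emph{Sous-groupes alg\'ebriques de rang maximum du groupe de Cremona},
Ann. Sci. \'Ecole Norm. Sup. \textbf{3} (1970), 507--588.

\bibitem[Dem77]{D77} M.~Demazure, \emph{Automorphismes et d\'eformations des vari\'et\'es de Borel},
Invent. Math. \textbf{39} (1977), 179--186.

\bibitem[dFH11]{dFH} T.~de Fernex and C.~Hacon, \emph{Deformations of canonical pairs and Fano varieties},
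J. Reine Angew. Math. \textbf{651} (2011), 97--126.

\bibitem[FL20]{FL} B.~Fu and Q.~Li, \emph{Rigidity of wonderful group compactifications under Fano deformations}, arXiv:2007.00275.

\bibitem[HL]{HL} J.-M.~Hwang and Q.~Li, \emph{Recognizing the $\rG_2$-horospherical manifold of Picard number~$1$
by varieties of minimal rational tangents}, Transform. Groups.

\bibitem[HM05]{HM} J.-M.~Hwang and N.~Mok, \emph{Prolongations of infinitesimal linear automorphisms of projective varieties
and rigidity of rational homogeneous spaces of Picard number~$1$ under K\"ahler deformation},
Invent. Math. \textbf{160} (2005), 591--645.

\bibitem[Ilt11]{Il} N.~Ilten, \emph{Deformations of smooth toric surfaces}, Manuscripta Math. \textbf{134} (2011), 123--137.

\bibitem[Kno91]{Kn} F.~Knop, \emph{The Luna--Vust theory of spherical embeddings},
Proceedings of the Hyderabad Conference on Algebraic Groups, 1991, 225--249.

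\bibitem[KS58]{KS} K.~Kodaira and D.~C.~Spencer, \emph{A theorem of completeness for complex analytic fibre spaces},
Acta Math. \textbf{100} (1958), 281--294.

\bibitem[Kuz23]{Ku} A.~Kuznetsov, \emph{Explicit deformation of the horospherical variety of type~$\rG_2$}, arXiv preprint, 2023.

\bibitem[Li18a]{Li1} Q.~Li, \emph{Deformation of the product of complex Fano manifolds},
C. R. Math. Acad. Sci. Paris \textbf{356} (2018), 538--541.

\bibitem[Li18b]{Li2} Q.~Li, \emph{Fano deformation rigidity of rational homogeneous spaces of submaximal Picard numbers},
arXiv:1812.04173.

\bibitem[Mav09]{Ma} A.~Mavlyutov, \emph{Deformations of toric varieties via Minkowski sum decompositions of polyhedral complexes},
arXiv:0902.0967.

\bibitem[Pas08]{Pas} B.~Pasquier, \emph{Vari\'et\'es horosph\'eriques de Fano}, Bull. Soc. Math. France \textbf{136} (2008), 195--225.

\bibitem[PP10]{PP} B.~Pasquier and N.~Perrin, \emph{Local rigidity of quasi-regular varieties}, Math. Z. \textbf{265} (2010), 589--600.

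\bibitem[PV25]{PV} B.~Pasquier and L.~Villeneuve, \emph{Local rigidity of projective smooth horospherical varieties of Picard number two},
arXiv:2512.10694.

\bibitem[Tim11]{Tim} D.~Timashev, \emph{Homogeneous spaces and equivariant embeddings},
Encyclopaedia of Mathematical Sciences 138, Springer, 2011.

\bibitem[Wah76]{Wa} J.~Wahl, \emph{Equisingular deformations of normal surface singularities, I},
Ann. of Math. \textbf{104} (1976), 325--356.

\bibitem[WW18]{WW} A.~Weber and J.~Wi\'sniewski, \emph{On rigidity of flag manifolds}, Int. Math. Res. Not. (2018), no.~9, 2967--2979.

\bibitem[Wi\'s09]{Wi} J.~Wi\'sniewski, \emph{Rigidity of the Mori cone for Fano manifolds},
Bull. Lond. Math. Soc. \textbf{41} (2009), 779--781.

\end{thebibliography}

\end{document}
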